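\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{result}[theorem]{Result}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{On projective planes with a large abelian group of Baer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967, Dembowski and Piper divided the finite projective planes with a large abelian collineation group into eight types. In type (e) the group preserves a Baer subplane, and the only known example has order $4$. We prove that no other order occurs. In fact, an abelian $(q^2+q+1,q^2-q,q^2,1)$-relative difference set exists only for $q=2$. The same method gives two results on a Sidon set of size $k$ in an abelian group of order $k^2-k+1+d$. If $d=1$, then $k\leq 4$. If $d\geq 1$ and $k$ is odd, then $k\leq (d+1)(2d+1)$.
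\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written multiplicatively, with identity $e$. A $k$-subset $D$ of $G$ is a \emph{Sidon set} if the $k(k-1)$ \emph{differences} $xy^{-1}$, with $x,y\in D$ and $x\neq y$, are pairwise distinct. The number
\[ d=|G|-(k^2-k+1) \]
of non-identity elements that are not differences is the \emph{deficiency} of $D$. A Sidon set with $d=0$ is a \emph{planar difference set}, and a Sidon set in a cyclic group is a \emph{modular Golomb ruler}.

Suppose that the missing elements, together with $e$, form a subgroup $N$ of order $n$ and index $m$. Then $D$ is an \emph{abelian $(m,n,k,1)$-relative difference set}, or \emph{RDS} for short, and
\begin{equation}\label{eq:count}
k(k-1)=n(m-1).
\end{equation}

The standard sources of dense Sidon sets are projective planes with a large abelian collineation group; see \cite{EM}. Dembowski and Piper \cite{DP} showed that a plane of order $\nu$ with an abelian (more generally, quasiregular) collineation group $G$ of order greater than $(\nu^2+\nu+1)/2$ belongs to one of eight types (a)--(h). In the six types (a)--(d), (f) and (g), the order of $G$ is one of
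\begin{equation}\label{eq:orders}
\nu^2+\nu+1,\qquad \nu^2,\qquad \nu^2-1,\qquad \nu(\nu-1),\qquad (\nu-1)^2,
\end{equation}
and these types all occur in Desarguesian planes. Type (h) was excluded for $\nu\neq4$ by Ganley and McFarland \cite{GM}. The remaining possibility is
\begin{itemize}
\item[(e)] $\nu=q^2$, $|G|=q^4-q$, there are two point orbits and two line orbits, and one orbit of each kind forms a subplane of order $q$, that is, a Baer subplane.
\end{itemize}

Several of the classical types are now well understood. Blokhuis, Jungnickel and Schmidt \cite{BJS} proved that $\nu$ is a prime power if $G$ is abelian of order $\nu^2$. Jungnickel and de Resmini \cite{JR} did the same for order $\nu(\nu-1)$, and Low and Schmidt \cite{LS} have recently shown that these last planes are Desarguesian. A survey of the whole subject is \cite{GJ}.

For type (e), the only known example is the plane of order $4$. Ganley and Spence \cite{GS} studied this type in 1975 by means of relative difference sets and found arithmetic restrictions on $q$. Further conditions for cyclic groups, due to Lam, are collected in \cite{Gordon2}. To the best of our knowledge, the question whether some $q>2$ occurs has remained open. Type (e) still appears in the list of Eberhard and Manners \cite[Section 4]{EM}, next to the conjecture that all non-Desarguesian planes in the classification are of type (b). That conjecture predicts that type (e) is sporadic.

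Our main result answers the question. Its point is that $q$ is an arbitrary integer; we claim no novelty for prime powers $q$, although the proof includes them.

\begin{theorem}\label{th:main}
Let $q\geq2$ be an integer. An abelian $(q^2+q+1,q^2-q,q^2,1)$-RDS exists if and only if $q=2$. In particular, a projective plane with an abelian collineation group of type (e) has order $4$.
\end{theorem}

Together with \cite{DP,GM}, this leaves only the group orders that occur in the classical planes.

\begin{corollary}
If a projective plane of order $\nu\neq4$ has an abelian collineation group $G$ with $|G|>(\nu^2+\nu+1)/2$, then $|G|$ is one of the five numbers in \eqref{eq:orders}.
\end{corollary}

The parameters in Theorem \ref{th:main} are extremal. Consider an $(m,n,k,1)$-RDS outside the classical cases $n=1$, $n=k$ and $n=k-1$, and put $u=k-n\geq 2$. By \eqref{eq:count}, $n$ divides $u(u-1)$. Hence
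\begin{equation}\label{eq:range}
2\leq n\leq k-\sqrt k,
\end{equation}
and Theorem \ref{th:main} deals with the upper end of this range.

The lower end $n=2$ corresponds to Sidon sets of deficiency one. It was studied by Ryser \cite{Ryser} and by Buratti and Stinson \cite{BS}. Gordon \cite{Gordon1} showed that there is no cyclic example with $4<k\leq10^{10}$. He also observed that nonexistence for all $k>4$ would follow from a conjecture of Arasu, Jungnickel, Ma and Pott \cite{AJMP} on relative difference sets with $n=2$. We prove this unconditionally, for all abelian groups.

\begin{theorem}\label{th:one}
Let $k\geq2$. Some abelian group of order $k^2-k+2$ contains a Sidon set of size $k$ if and only if $k\leq4$.
\end{theorem}

For odd $k$ we can exclude a growing range of deficiencies.

\begin{theorem}\label{th:gap}
If a Sidon set in an abelian group has odd size $k$ and deficiency $d\geq1$, then $k\leq(d+1)(2d+1)$. Consequently, if $k\equiv7\pmod 8$, then every abelian group containing a Sidon set of size $k$ has order greater than $k^2-k+\sqrt{k/2}$.
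\end{theorem}

We know of no earlier result that improves the counting bound $|G|\geq k^2-k+1$ by an unbounded amount for infinitely many $k$.

Our method comes from the work of Xu and Zhou \cite{XZ} on almost perfect linear Lee codes, which builds on \cite{LZ}. They multiply a set by a dilate of itself and find the coefficients of the product modulo $3$ from a quadratic group ring equation. They then compare these residues with exact first and second order counts. We apply this scheme to $D^{(t)}D^{(-1)}$, where $t$ is a prime power. This product has a long history of its own: it is reduced modulo a prime in the proof of the multiplier theorem \cite[Chapter VI]{BJL}, and its use in \cite{BJS,JR} is the closest precedent in finite geometry. The new step for Theorem \ref{th:main} is to choose $t$ so that $g\mapsto g^t$ kills one Sylow subgroup and fixes its complement. The cosets of $N$ then fall into two classes, and the size of one class can be bounded from both sides.

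Section \ref{sec:ring} sets up the group ring equations, and Section \ref{sec:main} proves Theorem \ref{th:main}. Theorems \ref{th:one} and \ref{th:gap} are proved in Section \ref{sec:small}. Section \ref{sec:end} lists what remains open.

\section{Conditions in the group ring}\label{sec:ring}

We identify a subset of $G$ with the sum of its elements in $\Z[G]$. The coefficient of $g$ in $A\in\Z[G]$ is written $A(g)$, and $A^{(t)}=\sum_g A(g)g^t$. If $t$ is a power of a prime $p$, then
\begin{equation}\label{eq:frob}
A^{(t)}\equiv A^t\pmod p.
\end{equation}

Let $D$ be a Sidon set of size $k$, and let $L$ be the set of the $d$ non-identity elements that are not differences. Then
\begin{equation}\label{eq:sidon}
DD^{(-1)}=(k-1)e+G-L.
\end{equation}
For an RDS we have $L=N-e$, so that
\begin{equation}\label{eq:rds}
DD^{(-1)}=ke+G-N.
\end{equation}
In this case the elements of $D$ lie in distinct cosets of $N$. The image $\overline D$ of $D$ in $H=G/N$ is therefore a $k$-set, and it satisfies
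\begin{equation}\label{eq:quot}
\overline D\,\overline D^{(-1)}=(k-n)e+nH.
\end{equation}

The next lemma is well known \cite{GS,GJ}. We give the short proof.

\begin{lemma}\label{le:geom}
If a projective plane of order $q^2$ has an abelian collineation group $G$ of type (e), then $G$ contains a $(q^2+q+1,q^2-q,q^2,1)$-RDS.
\end{lemma}
\begin{proof}
Let $\Pi_0$ be the invariant Baer subplane, and call the points and lines not in $\Pi_0$ \emph{outer}. There are $q^4-q$ of each, so $G$ is regular on the outer points and on the outer lines. Every outer point lies on exactly one line of $\Pi_0$, and every outer line contains exactly one point of $\Pi_0$.

The stabilizer $N$ of a point of $\Pi_0$ has order $q^2-q$. Since $G$ is abelian, $N$ fixes every point of $\Pi_0$, and hence every line of $\Pi_0$. The $q^2-q$ outer points on a line of $\Pi_0$ thus form one $N$-orbit.

Fix an outer point $X$ and an outer line $\ell$. The set $D=\{x\in G: X^x\in\ell\}$ has $q^2$ elements. For $g\neq e$, we have $x,gx\in D$ if and only if $\ell^{x^{-1}}$ contains both $X$ and $X^g$. So the number of representations of $g$ as a difference is the number of outer lines through $X$ and $X^g$. This is $0$ if $g\in N$, and $1$ otherwise.
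\end{proof}

\begin{example}\label{ex:small}
In additive notation, the sets
\[ \{0,1\}\subseteq\Z/4\Z,\qquad \{0,1,3\}\subseteq\Z/8\Z,\qquad \{0,1,4,6\}\subseteq\Z/14\Z \]
are Sidon sets of deficiency one. The last one is a $(7,2,4,1)$-RDS, which is the case $q=2$ of Theorem \ref{th:main}. The group of type (e) on $\mathrm{PG}(2,4)$ is generated by a Singer cycle of $\mathrm{PG}(2,2)$ and the field automorphism.
\end{example}

All our proofs start from the following congruence.

\begin{lemma}\label{le:cong}
Let $D$ be a Sidon set of size $k$, and let $t>1$ be a power of a prime $p$. Then
\[ D^{(t)}D^{(-1)}\equiv (k-1)D^{t-1}+k^{t-1}G-LD^{t-1}\pmod p. \]
If $D$ is an RDS and $p\mid k$, then $D^{(t)}D^{(-1)}\equiv -ND^{t-1}\pmod p$.
\end{lemma}
\begin{proof}
By \eqref{eq:frob}, the left-hand side is congruent to $D^{t-1}\cdot DD^{(-1)}$. Now insert \eqref{eq:sidon} or \eqref{eq:rds}.
\end{proof}

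We also record some immediate consequences of the Sidon property.

\begin{lemma}\label{le:basic}
Let $D$ be a Sidon set of size $k$ and deficiency $d$.
\begin{enumerate}[label=(\alph*)]
\item Every involution of $G$ lies in $L$. Hence $D^{(2)}$ is a $k$-set, and each element of $G$ has at most $d+1$ square roots.
\item The coefficient of $D^2$ is $1$ on $D^{(2)}$, it is $2$ on $\binom k2$ further elements, and it is $0$ elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
If $xy^{-1}$ were an involution, then $yx^{-1}$ would be a second representation of it. This gives (a). If $xy=x'y'$ and $x\neq x'$, then $xx'^{-1}=y'y^{-1}$ forces $x=y'$ and $x'=y$. This gives (b).
\end{proof}

Finally, we need the first multiplier theorem for planar difference sets.

\begin{result}[{see \cite[Chapter VI]{BJL}}]\label{re:mult}
Let $\Delta$ be a planar difference set of size $q+1$ in an abelian group $H$, and let $p$ be a prime divisor of $q$. Then $\Delta^{(p)}=h\Delta$ for some $h\in H$.
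\end{result}

\section{Proof of the main result}\label{sec:main}

We begin with a more general situation. Let $D$ be an $(m,n,k,1)$-RDS in an abelian group $G$, relative to $N$. Assume that there is a prime $p$ with
\begin{equation}\label{eq:hyp}
p\mid k,\qquad p\mid n,\qquad p\nmid m.
\end{equation}
Write $G=P\times K$, where $P$ is the Sylow $p$-subgroup, and let $|P|=p^a$. By \eqref{eq:hyp}, we have $P\leq N$, and $p^a>1$ is the largest power of $p$ dividing $n$.

Choose a power $t$ of $p$ such that $p^a\mid t$ and $t\equiv1\pmod{|K|}$. Then $g\mapsto g^t$ is the projection of $G$ onto $K$. In particular,
\begin{equation}\label{eq:coset}
g^tN=gN\quad\text{for all } g\in G.
\end{equation}
Put $F=D^{(t)}D^{(-1)}$. Thus $F(g)$ is the number of pairs $(x,y)\in D\times D$ with $x^ty^{-1}=g$.

\begin{lemma}\label{le:dich}
Let $C\neq N$ be a coset of $N$. Then $\sum_{g\in C}F(g)=n$. Moreover, either $F(g)=1$ for all $g\in C$, or $p\mid F(g)$ for all $g\in C$.
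\end{lemma}
\begin{proof}
By \eqref{eq:coset}, the sum counts the pairs $(x,y)$ with $xy^{-1}\in C$. There are $n$ of them by \eqref{eq:rds}. By Lemma \ref{le:cong}, the $n$ nonnegative integers $F(g)$, $g\in C$, have a common residue $c\in\{0,\dots,p-1\}$ modulo $p$. Their sum is at least $cn$, so $c\leq1$. If $c=1$, they all equal $1$.
\end{proof}

Let $\cZ$ be the set of cosets $C\neq N$ on which $F$ is divisible by $p$. A count of pairs bounds $|\cZ|$ from above.

\begin{lemma}\label{le:upper}
We have $(p-1)n|\cZ|\leq k(k-1)(1-p^{-a})$.
\end{lemma}
\begin{proof}
The sum $\sum_{g\in G}F(g)(F(g)-1)$ counts the quadruples $(x,y,x',y')$ of elements of $D$ with
\[ x\neq x'\quad\text{and}\quad (xx'^{-1})^t=yy'^{-1}. \]
If $x\neq x'$, then $(xx'^{-1})^t\notin N$ by \eqref{eq:coset}, so there is exactly one choice of $(y,y')$. Hence the sum equals $k(k-1)$.

Next we find the contribution of $N$. We have $x^ty^{-1}\in N$ if and only if $x=y$. So $\sum_{g\in N}F(g)(F(g)-1)$ counts the pairs $x\neq x'$ in $D$ with $x^{t-1}=x'^{\,t-1}$. This condition says that $xx'^{-1}\in K$. By \eqref{eq:rds} and \eqref{eq:count}, the number of these pairs is
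\[ |K\setminus N|=\frac{mn-n}{p^a}=\frac{k(k-1)}{p^a}. \]

The cosets on which $F=1$ contribute nothing. Therefore
\[ \sum_{C\in\cZ}\sum_{g\in C}F(g)(F(g)-1)=k(k-1)(1-p^{-a}). \]
If $g\in C\in\cZ$, then $F(g)(F(g)-1)\geq(p-1)F(g)$. By Lemma \ref{le:dich}, each $C\in\cZ$ thus contributes at least $(p-1)n$.
\end{proof}

For a lower bound we use that $D^{(t)}$ is contained in $K$. This makes $F$ correlate with the characters of $P$, and the cosets on which $F$ is constant cannot account for that correlation.

\begin{lemma}\label{le:lower}
We have $|\cZ|\geq k-1$.
\end{lemma}
\begin{proof}
Let $\psi$ be a nonprincipal character of $G$ that is trivial on $K$. It is nontrivial on $P\leq N$, so $\psi(N)=\psi(G)=0$. By \eqref{eq:rds}, $|\psi(D)|^2=k$. For each coset $C$ of $N$, define
\[ \varphi(C)=\sum_{g\in C}F(g)\psi(g)=\sum_{\substack{x,y\in D\\ xy^{-1}\in C}}\overline{\psi(y)}. \]
The second equality holds by \eqref{eq:coset} and because $\psi(x^t)=1$. It follows that
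\begin{equation}\label{eq:first}
\varphi(N)=\overline{\psi(D)},\qquad \sum_C\varphi(C)=k\,\overline{\psi(D)}.
\end{equation}

Given $y,y'\in D$, the number of pairs $(x,x')\in D\times D$ with $xy^{-1}N=x'y'^{-1}N$ is $k$ if $y=y'$, and $n$ otherwise. Hence
\begin{equation}\label{eq:second}
\sum_C|\varphi(C)|^2=k^2+n\sum_{y\neq y'}\psi(y'y^{-1})=k^2+n\,\psi(G-N)=k^2.
\end{equation}

If $C\neq N$ and $C\notin\cZ$, then $F=1$ on $C$, and so $\varphi(C)=\psi(C)=0$. Removing the term $C=N$ from \eqref{eq:first} and \eqref{eq:second}, we obtain
\[ \Bigl|\sum_{C\in\cZ}\varphi(C)\Bigr|^2=k(k-1)^2,\qquad \sum_{C\in\cZ}|\varphi(C)|^2=k(k-1). \]
The Cauchy--Schwarz inequality now gives $k(k-1)^2\leq|\cZ|\,k(k-1)$.
\end{proof}

Lemmas \ref{le:upper} and \ref{le:lower} combine to give a necessary condition on the parameters.

\begin{theorem}\label{th:ineq}
Suppose that an abelian $(m,n,k,1)$-RDS exists. Let $p$ be a prime that divides $k$ and $n$ but not $m$, and let $p^a$ be the largest power of $p$ dividing $n$. Then
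\[ (p-1)n\leq k(1-p^{-a}). \]
\end{theorem}

\begin{example}
Let $G=\langle g\rangle$ have order $14$, and take $D=\{e,g,g^4,g^6\}$, $p=2$ and $t=8$. Then $N=\{e,g^7\}$ and
\[ F=(3e+g^7)+2(g^2+g^4+g^8)+(g^3+g^5+g^6)N. \]
Here $|\cZ|=3$, and equality holds in both Lemma \ref{le:upper} and Lemma \ref{le:lower}.
\end{example}

For the rest of this section, let $(m,n,k)=(q^2+q+1,q^2-q,q^2)$. Every prime divisor $p$ of $q$ satisfies \eqref{eq:hyp}, and $p^a$ is the largest power of $p$ dividing $q$.

\subsection{Case: $q$ is not a power of $2$}

Let $p$ be an odd prime divisor of $q$. Dividing the inequality of Theorem \ref{th:ineq} by $q$, we get
\[ 2(q-1)\leq(p-1)(q-1)\leq q-\frac{q}{p^a}\leq q-1. \]
This is impossible.

\subsection{Case: $q$ is a power of $2$}

Now Theorem \ref{th:ineq} holds with equality, and we need a better upper bound on $|\cZ|$. By \eqref{eq:quot}, the complement $\Delta=H-\overline D$ has $q+1$ elements and satisfies $\Delta\Delta^{(-1)}=qe+H$. So it is a planar difference set. By Result \ref{re:mult}, and since $|H|$ is odd, $\overline D^{(2)}=h\overline D$ for some $h\in H$.

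Replace $D$ by a translate whose image is $h^{-1}\overline D$. We may then assume that $\overline D^{(2)}=\overline D$. Define $t$, $F$ and $\cZ$ for this translate, with $p=2$.

By \eqref{eq:frob}, $\overline D^{\,2}\equiv\overline D\pmod2$, and therefore $\overline D^{\,t-1}\equiv\overline D\pmod 2$. The coefficient of $g$ in $ND^{t-1}$ is the coefficient of $gN$ in $\overline D^{\,t-1}$. By Lemma \ref{le:cong}, $F$ is thus odd on every coset in $\overline D$. Hence $\cZ\subseteq\Delta$, and Lemma \ref{le:lower} gives
\[ q^2-1\leq|\cZ|\leq q+1. \]
Therefore $q=2$.

\medskip
Theorem \ref{th:main} follows from these two cases, Example \ref{ex:small} and Lemma \ref{le:geom}.

\section{Sidon sets of small deficiency}\label{sec:small}

We now apply Lemma \ref{le:cong} with $t=2$ and with $t=3$.

\subsection{Case: $k$ is odd}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Let $F=D^{(2)}D^{(-1)}$. As $k$ is odd, Lemma \ref{le:cong} gives
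\begin{equation}\label{eq:mod2}
F\equiv G+LD\pmod2.
\end{equation}
So $F$ can vanish only on the support of $LD$, which has at most $dk$ elements. Consequently,
\begin{equation}\label{eq:excess}
\sum_{g:\,F(g)\geq1}(F(g)-1)\leq k^2-|G|+dk=(k-1)(d+1).
\end{equation}

As in Lemma \ref{le:upper}, $\sum_gF(g)(F(g)-1)$ counts the solutions of $(xx'^{-1})^2=yy'^{-1}$ in $D$ with $x\neq x'$. By Lemma \ref{le:basic}(a), we have $(xx'^{-1})^2\neq e$, and $(xx'^{-1})^2\in L$ for at most $d(d+1)$ pairs $(x,x')$. Every other pair gives exactly one solution. Hence
\begin{equation}\label{eq:pairs}
\sum_gF(g)(F(g)-1)\geq k(k-1)-d(d+1).
\end{equation}
Let $M=F(z)$ be the largest coefficient of $F$. Note that $M=|zD\cap D^{(2)}|\leq k$.

Suppose first that $M=k$. Then $D^{(2)}=zD$, so $F=zDD^{(-1)}\equiv G+zL\pmod2$. By \eqref{eq:mod2}, exactly $d$ of the coefficients $c_g=(LD)(g)$ are odd. On the other hand, $\sum c_g=dk$. Also $\sum c_g(c_g-1)\leq d(d-1)$, because for distinct $l,l'\in L$ the equation $lx=l'x'$ has at most one solution in $D$. The number of $g$ with $c_g=1$ is therefore at least
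\[ \sum_g c_g(2-c_g)\geq d(k-d+1). \]
Since $d\geq1$, this forces $k\leq d$, which is stronger than the claimed bound.

Suppose now that $M<k$. Choose $y_0\in D$ such that $g=zy_0\notin D^{(2)}$. By \eqref{eq:sidon},
\[ (F-G)D=(k-1)D^{(2)}-LD^{(2)}. \]
Comparing the coefficients of $g$, we get $\sum_{y\in D}(F(gy^{-1})-1)\leq0$. The term with $y=y_0$ is $M-1$. Every negative term equals $-1$ and has $gy^{-1}$ in the support of $LD$. By Lemma \ref{le:basic}(b), there are at most $(LD^2)(g)\leq2d$ such terms. Thus $M\leq2d+1$.

Now \eqref{eq:excess} and \eqref{eq:pairs} give $k(k-1)-d(d+1)\leq(2d+1)(k-1)(d+1)$, that is,
\[ (k-1)\bigl(k-(d+1)(2d+1)\bigr)\leq d(d+1). \]
If $k>(d+1)(2d+1)$, the left-hand side is at least $k-1>d(d+1)$. This contradiction proves the first assertion.

Finally, let $k\equiv7\pmod8$. A planar difference set of size $k$ would give a projective plane of order $k-1\equiv6\pmod8$. By the Bruck--Ryser theorem \cite{BR}, a plane order congruent to $2$ modulo $4$ is a sum of two squares, and no such sum is congruent to $6$ modulo $8$. Hence $d\geq1$. It follows that $2(d+1)^2>k$, and so $|G|=k^2-k+(d+1)>k^2-k+\sqrt{k/2}$.
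\end{proof}

\subsection{Case: deficiency one}

Let $D$ be a Sidon set of size $k\geq2$ in an abelian group $G$ of order $k^2-k+2$. Then $L=\{f\}$ for a single element $f$. Since $L$ is closed under inversion, $f$ is an involution, and by Lemma \ref{le:basic}(a) it is the only one. So \eqref{eq:rds} holds with $N=\{e,f\}$.

Put $S=D^2$ and $F=D^{(3)}D^{(-1)}$. For each coset $\{g,fg\}$ of $N$, fix a representative $g$ and write
\[ a=S(g),\quad b=S(fg),\quad \alpha=F(g),\quad \beta=F(fg). \]
Below, a sum without a range runs over the $(k^2-k+2)/2$ cosets. Lemma \ref{le:cong} reads
\begin{equation}\label{eq:mod3}
\alpha\equiv(k-1)a-b+k^2,\qquad \beta\equiv(k-1)b-a+k^2\pmod3.
\end{equation}

\begin{lemma}\label{le:moments}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\sum(\alpha+\beta)=k^2$.
\item $\sum(\alpha+\beta)^2=\sum(a+b)^2=3k^2-2k$.
\item $\sum(\alpha-\beta)^2=\sum(a-b)^2=k^2$.
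\item The number of cosets with $a+b$ odd is $k$ or $k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. Since $3\nmid k^2-k+2$, cubing is an automorphism of $G$, and it fixes $N$. Therefore
\[ FF^{(-1)}=(ke+G-N)^2=SS^{(-1)}. \]
The coefficients of $e$ and $f$ in this element are $2k^2-k$ and $k^2-k$. Their sum gives (b), and their difference gives (c).

By Lemma \ref{le:basic}(b), $a+b$ is odd if and only if the coset contains exactly one element of $D^{(2)}$. Since $f$ has at most two square roots, at most two ordered pairs $(x,y)$ in $D$ satisfy $x^2=fy^2$. So at most one coset contains two elements of $D^{(2)}$, which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Example \ref{ex:small} gives existence for $k=2,3,4$. For the converse, we distinguish the residues of $k$ modulo $3$.

\medskip
\textbf{Residue $1$.} By \eqref{eq:mod3}, $F(g)\equiv1-S(fg)\pmod3$ for all $g\in G$. Thus $F(g)\geq1$ if $S(fg)=0$, and $F(g)\geq2$ if $S(fg)=2$. By Lemma \ref{le:basic}(b),
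\[ k^2\geq\Bigl(|G|-k-\binom k2\Bigr)+2\binom k2=k^2-2(k-1)+\binom k2. \]
Hence $k\leq4$.

\medskip
\textbf{Residue $2$.} Now $\alpha\equiv1+a-b$ and $\beta\equiv1-a+b\pmod3$. So $Y=\alpha+\beta-2$ is divisible by $3$, and is therefore nonnegative. By Lemma \ref{le:moments}(a) and (b),
\[ \sum Y=k-2,\qquad \sum Y^2=(k-2)^2. \]
It follows that $Y=0$ on all cosets but at most one.

Consider a coset with $Y=0$. Then $(\alpha,\beta)=(1,1)$ if $a=b$, and $\{\alpha,\beta\}=\{0,2\}$ if $a\neq b$. So $(\alpha-\beta)^2-(a-b)^2$ equals $3$ if $a+b$ is odd, and $0$ otherwise. On the exceptional coset, if there is one, this quantity is at least $-4$. By Lemma \ref{le:moments}(c) and (d), we get $0\geq3(k-3)-4$. Hence $k\leq4$.

\medskip
\textbf{Residue $0$.} Put $s=a+b$, so that $\alpha\equiv\beta\equiv-s\pmod3$. Let $r\in\{0,1,2\}$ be this common residue. Write $\alpha=r+3\alpha'$ and $\beta=r+3\beta'$, where $\alpha',\beta'\geq0$. The possible values are
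\[
\begin{array}{c|rrrrr}
s&0&1&2&3&4\\ \hline
r&0&2&1&0&2\\
s^2-4r^2&0&-15&0&9&0
\end{array}
\]
Using parts (c), (b) and (d) of Lemma \ref{le:moments} in turn, we obtain
\[ k^2=9\sum(\alpha'-\beta')^2\leq 9\sum(\alpha'+\beta')^2\leq\sum\bigl((\alpha+\beta)^2-4r^2\bigr)=\sum(s^2-4r^2)\leq9k. \]
Thus $k\in\{3,6,9\}$. Theorem \ref{th:gap} excludes $k=9$.

If $k=6$, then $G$ has order $32$ and a single involution, so it is cyclic. We finish with a standard argument of Turyn \cite{Turyn}. Let $H=G/N=\langle h\rangle$, let $\chi$ be a faithful character of $H$, and put $\zeta=\chi(h)$. By \eqref{eq:quot}, $|\chi(\overline D)|^2=4$. The ring $\Z[\zeta]$ has only one prime ideal above $2$, and complex conjugation fixes it. So $2$ divides
\[ \chi(\overline D)=\sum_{i=0}^{7}\bigl(\overline D(h^i)-\overline D(h^{i+8})\bigr)\zeta^i. \]
The elements $1,\zeta,\dots,\zeta^7$ form an integral basis, and the coefficients lie in $\{0,\pm1\}$. Hence $\chi(\overline D)=0$, a contradiction.
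\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorems \ref{th:main} and \ref{th:one} show that, at either end of the range \eqref{eq:range}, an abelian RDS must have parameters $(7,2,4,1)$. Inside the range we have only necessary conditions. One is Theorem \ref{th:ineq}. Another is the bound $k\leq n(2n-1)$ for odd $k$, which is Theorem \ref{th:gap} with $d=n-1$.

\begin{problem}
Is $(7,2,4,1)$ the only parameter set of an abelian $(m,n,k,1)$-RDS with $2\leq n\leq k-2$?
\end{problem}

For even $k$, the congruence modulo $2$ no longer forces most coefficients of $D^{(2)}D^{(-1)}$ to be positive, and the proof of Theorem \ref{th:gap} breaks down.

\begin{problem}
Fix $d\geq2$. Are there only finitely many even $k$ for which an abelian group contains a Sidon set of size $k$ and deficiency $d$?
\end{problem}

Finally, the classification in \cite{DP} also covers nonabelian quasiregular groups. The congruence \eqref{eq:frob} requires commutativity, so our proof says nothing about them.

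\begin{problem}
Can a projective plane of order greater than $4$ have a nonabelian quasiregular collineation group of type (e)?
\end{problem}

\end{document}
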